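\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof:}}{\hfill$\Box$\medskip}

\def\P{{\cal P}}
\def\B{{\cal B}}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}

\begin{document}

\title{{\bf Edge-Unfolding Convex Polyhedra\\ Is NP-Hard}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that it is NP-hard to decide whether a convex polyhedron in
$\R^3$ can be cut along edges and unfolded to one nonoverlapping piece,
even when every face is a triangle. For each fixed $\gamma\in(0,1)$, it
is NP-hard just to tell the $n$-face polyhedra that unfold to one piece
from those that need more than $n^{1-\gamma}$ pieces.
\end{abstract}

\section{Introduction}

A \emph{net} of a polyhedron is a connected, nonoverlapping planar
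layout obtained by cutting some edges and hinging the faces along the
others. D\"urer's problem, posed by Shephard~\cite{She75}, asked whether
every convex polyhedron has one. Demaine, Eppstein, Erickson, Hart, and
O'Rourke~\cite{DEE01} relaxed the problem by letting faces hang together
at single vertices. They showed that every \emph{simplicial}
(triangle-faced) polyhedron has such a \emph{vertex-unfolding},
computable in linear time. In November 2026, Barish~\cite{Bar26}
answered the original question in the negative, and smaller
counterexamples soon followed~\cite{Dem26,SK26}. The question now is
\emph{which} convex polyhedra have nets~\cite{DO26}. Prismatoids
do~\cite{DO26}, as do suitably stretched polyhedra~\cite{Gho14}. Abel
and Demaine~\cite{AD11} proved the decision problem strongly NP-complete
for nonconvex orthogonal polyhedra. To our knowledge, no hardness result
was known for convex polyhedra in $\R^3$.

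Here we show that, unless $\mathrm{P}=\mathrm{NP}$, there is no
efficient test for having a net, even for simplicial convex polyhedra.
Nor can the least number of pieces in an edge-unfolding, the subject of
the ``fewest nets'' problem~\cite{DO07}, be approximated within a factor
$n^{1-\gamma}$, where $n$ is the number of faces
(Theorem~\ref{thm:main}). The factor $n$ is achieved by cutting every
edge. Polyhedra are given by integer vertex coordinates in binary.

We use two earlier ideas. One is Tarasov's obstruction to unfolding
nearly flat caps~\cite{Tar08}, as developed by Barvinok and
Ghomi~\cite{BG20}. We prove a quantitative version, together with a
partial converse. The other is to cover a base polyhedron with more caps
than the cuts can pass through~\cite{BDE03,BG20,DDE20}. The proof does
not rely on the counterexamples of~\cite{Bar26,Dem26,SK26}. We know
those only through the accounts in~\cite{DO26,KSU26}, and some of our
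local gadgets may have counterparts there.

\section{Overview of Reduction}
\label{sec:overview}

We reduce from the NP-complete problem {\sc Subset Sum}~\cite{GJ79}:
given positive integers $c_1,\dots,c_N$ with total $U$, and an integer
$C$ with $1\le C\le U$, decide whether some of the $c_i$ sum to $C$. We
first encode the instance in a planar problem about weighted forests.
Section~\ref{sec:polyhedra} turns that problem into one about
polyhedra.

A \emph{cap} on a triangle is a concave piecewise linear function that
vanishes on the boundary and is positive inside, and whose maximal
linear pieces form a triangulation. The only boundary vertices are the
three \emph{corners}. The \emph{weight} $a_v>0$ of an interior vertex
$v$ is the area of the convex hull of the gradients on the triangles
at~$v$. A cap with one interior vertex, of height~$1$, is a \emph{tent}.

A \emph{forest} assigns to each interior vertex $v$ a neighbor $v^*$,
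its \emph{parent}, so that following parents always leads to a corner.
Corners have no parents. Let $D(v)$ be the set of proper descendants of
$v$, and call $v$ a \emph{leaf} if $D(v)$ is empty. For a set $S$ of
interior vertices, and vertices $v$ and $y$, put
\[
 \sigma(S;v,y)=\sum_{w\in S}a_w\ip{v-w}{y-v}.
\]
The term of $w$ is negative exactly when $\angle wvy$ is acute, where we
count the zero angle as acute. Following Tarasov, call a forest
\emph{monotone} if
\[
 \sigma(D(v);v,v^*)\ge0\qquad\mbox{for every interior vertex }v.
\]
Cutting a very flat cap along a nonmonotone forest causes overlap.

To guarantee nonoverlap we need more, because triangles that share only
a vertex can also collide. A \emph{fan} at $v$ is a sequence of
consecutive triangles around $v$ that does not cross the edge $vv^*$.
Its \emph{load} consists of the children of $v$ whose edges it crosses,
together with their descendants. Call the forest \emph{clean} if, at
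every interior vertex $v$, every fan with nonempty load $S$ satisfies:
\begin{enumerate}
\item[(C1)] $\sigma(S;v,y)<0$ for some child $y\in S$ of $v$; and
\item[(C2)] $\sigma(S;v,v^*)>0$, or the total angle of the fan is at
most $\pi$.
\end{enumerate}
Applying (C2) to the fan of all triangles at $v$ gives
$\sigma(D(v);v,v^*)>0$ at every nonleaf. In particular, clean forests
are monotone.

Our cap will have a clean forest if the instance is solvable, and no
monotone forest otherwise. At its center is an acute triangle, the
\emph{ring}. A \emph{bristle} at each ring vertex forces it to take its
clockwise neighbor as parent, unless it has a child on the ring, in
which case the acute angle forbids that choice. No forest obeys this
rule all the way around an odd cycle. A \emph{selector} exempts one ring
vertex from the rule, provided some subset sum is both at most $C$ and
at least $C$.

\paragraph{Precision.}
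All vertices will be rational points of a plane in $\R^3$, and all
heights will be rational. Call a number \emph{moderate} if its absolute
value lies between $2^{-p}$ and $2^{p}$, where $p$ is polynomial in the
input length. The weights of a cap are rational multiples of one
moderate factor, as one sees by using barycentric coordinates. Passing
to a common denominator shows that every nonzero $\sigma(S;v,y)$ is
moderate, uniformly in $S$.

Each ``close enough'' or ``small enough'' below asks that strict
inequalities with moderate margins survive a perturbation, so a moderate
tolerance suffices. There is only a constant number of rounds of such
choices. Thus the construction takes polynomial time.

\paragraph{Levels.}
We build the cap from a sequence $f_1,f_2,\dots$ of constant length.
Here $f_1$ is a cap on the whole triangle. Each later $f_l$ is a cap on
one triangle of the triangulation built so far, extended by zero. The
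interior vertices of $f_l$ have \emph{level} $l$. The \emph{leading}
vertices of a nonempty set $S$ are those of lowest level. Let
$\sigma^\circ(S;v,y)$ be the sum defining $\sigma$, restricted to the
leading vertices and computed with their weights in their own $f_l$.

\begin{lemma}
\label{lem:levels}
For a small enough moderate $\delta>0$, the function
$f=\sum_l\delta^lf_l$ is a cap with the combined triangulation. In $f$,
the sum $\sigma(S;v,y)$ has the sign of $\sigma^\circ(S;v,y)$ whenever
the latter is nonzero.
\end{lemma}
\begin{pf}
An interior edge created at level $l$ is a strictly concave crease of
$f_l$. Earlier functions are linear across it, and later ones alter the
crease of $f$ by $O(\delta^{l+1})$. So $f$ is a cap as stated. Likewise,
a vertex of weight $a$ in $f_l$ has weight $\delta^{2l}(a+O(\delta))$
in~$f$. If $l$ is the leading level of $S$, then
$\sigma=\delta^{2l}(\sigma^\circ+O(\delta))$. The implied constants and
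the nonzero values of $\sigma^\circ$ are moderate.
\end{pf}

\noindent
In a monotone forest, therefore, $\sigma^\circ(D(v);v,v^*)\ge0$ at every
nonleaf $v$.

\section{Construction of the Cap}
\label{sec:construction}

Let $A_0A_1A_2$ be any acute triangle with rational vertices, listed
counterclockwise. Indices $j$ are read modulo~$3$.

\subsection{The ring}

Shrink the triangle by about half toward its centroid $O$, and turn it
slightly counterclockwise. Explicitly, let
\[
 x_j=O+\tfrac12(A_j-O)+\tau\,\nu\times(A_j-O),
\]
where $\nu$ is a rational normal vector on the positive side of the
plane and $\tau>0$ is small. Let $f_1$ be the least concave function
equal to $0$ at the $A_j$ and to $1$ at the $x_j$. The edge normals of
the two triangles alternate, so the pieces of $f_1$ are the ring
$x_0x_1x_2$, the triangles $x_jx_{j+1}A_{j+1}$, and the triangles
\[
 \Delta_j=x_jA_jA_{j+1}.
\]
The neighbors of $x_j$ in counterclockwise order are
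$A_j,A_{j+1},x_{j+1},x_{j-1}$. Let $\ell_j$ be the ray $x_jx_{j+1}$
turned clockwise about $x_j$ by a right angle. Then:
\begin{enumerate}
\item[(R1)] The ring is acute, and $x_jA_j$ makes obtuse angles with
both ring edges at $x_j$.
\item[(R2)] The ray $\ell_j$ enters the interior of $\Delta_j$ and makes
an acute angle with $x_jA_j$. Hence the counterclockwise angle from
$x_jA_j$ to $x_jx_{j+1}$ is less than $\pi$.
\end{enumerate}
These are open conditions, and they hold at $\tau=0$. Indeed, there
$x_jA_j$ points directly away from $O$, and $\ell_j$ follows an altitude
of $\Delta_j$, whose angles at $A_j$ and $A_{j+1}$ are acute.

All further vertices will lie inside the triangles $\Delta_j$.

\subsection{The selector}

For $\tau>0$, the ray $\ell_0$ meets $A_0A_1$ just past the foot of the
altitude, on the side of $A_1$. So we can choose a point $H$ on
$\ell_0$, inside $\Delta_0$ and near $A_0A_1$, with $\angle x_0HA_0$
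acute. Define orthogonal coordinates centered at $H$ by
\[
 \xi(w)=\ip{w-H}{x_0-x_1},\qquad \eta(w)=\ip{w-H}{H-x_0},
\]
and put $h=|H-x_0|^2$. Then $\xi(A_0)>0$, $\eta(A_0)<0$, and
$\xi(A_1)<0$.

Let $M$ be the midpoint of $HA_1$. The segment from $A_0$ to $M$ meets
$\ell_0$ beyond $H$, so it first crosses the line $\eta=0$ at a point
with $\xi>0$. Near that point choose $z$ and $z_0$ on the segment, with
\[
 \eta(z)<0<\eta(z_0),\qquad \xi(z),\,\xi(z_0)>0,\qquad
 \angle zHz_0\mbox{ acute}.
\]
Put $\theta=1/(100U)$. Choose distinct points $z_1,\dots,z_N$ on the
segment, ordered toward $A_0$, whose coordinates match those of $z$ to
relative error $\theta$. Take them close enough to $z$ that
$z_0,\dots,z_N$ lie in one acute angle at $H$. These $N+1$ points are
the \emph{items}. The point $z$ serves only as a reference.

We next give the items prescribed weights. Take affine coordinates
$(s,r)$ in which $A_0=(1,0)$, $H=(0,1)$, and $A_1=(0,-1)$. Then
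$z_i=(s_i,0)$ with $0<s_0<\dots<s_N<1$. Given
$0=q_0<q_1<\dots<q_{N+1}$, define on the triangle $HA_0A_1$
\[
 g=\min_{0\le i\le N+1}\bigl(\beta_is+q_i(1-|r|)\bigr),
\]
where $\beta_{N+1}=-q_{N+1}$ and
$\beta_i=\beta_{i+1}+(q_{i+1}-q_i)/s_i$. Terms $i$ and $i+1$ agree along
$z_iH$ and $z_iA_1$. So $g$ is a cap, and its interior edges are these
segments and the path $z_0z_1\cdots z_NA_0$.

The gradients at $z_i$ are $(\beta_i,\pm q_i)$ and
$(\beta_{i+1},\pm q_{i+1})$. Thus the weight of $z_i$ is a fixed
multiple of
\[
 \alpha_i=(q_{i+1}^2-q_i^2)/s_i .
\]
By approximating square roots, choose rational $q_i$ such that, to
relative error $\theta$,
\[
 \alpha_0\approx(C+\tfrac12)\,\frac{|\eta(z)|}{\eta(z_0)},\qquad
 \alpha_i\approx c_i\quad(1\le i\le N).
\]

Let $f_2$ be the tent on $\Delta_0$ with apex $H$, plus $\lambda g$. For
small $\lambda>0$ this is a cap on $\Delta_0$. Rescale its weights by a
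common factor so that those of the items are the $\alpha_i$, and let
$\alpha_H$ be the rescaled weight of $H$. It grows like $\lambda^{-2}$
as $\lambda\to0$.

Finally we tune the ring. Put $\Lambda(w)=\xi(w)-t\,(\eta(w)+h)$, and
define $t$ by the linear equation
\begin{equation}
\label{eq:tune}
 \alpha_H\Lambda(H)+\alpha_0\Lambda(z_0)+(C-\tfrac12)\Lambda(z)=0 .
\end{equation}
Since $\Lambda(H)=-th$, the solution is positive for small $\lambda$ and
tends to $0$ with $\lambda$. Move $x_1$ to $x_1+t(H-x_0)$, keeping the
functions $\xi$ and $\eta$ as they were, and redefine $f_1$ and the
$\ell_j$ accordingly. This does not affect $\Delta_0$ or $f_2$, and now
\[
 \ip{x_0-w}{x_1-x_0}=\Lambda(w).
\]
Take $\lambda$ small enough that the triangulation of $f_1$ keeps its
combinatorial type, that (R1) and (R2) persist, and that $\Lambda$
equals $\xi(z)$ to relative error $2\theta$ at each of
$z,z_1,\dots,z_N$.

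For a set $S$ of items, let $c(S)$ be the sum of the $c_i$ with
$z_i\in S$ and $i\ge1$.

\begin{lemma}
\label{lem:selector}
Let $S$ be a set of items.
\begin{enumerate}
\item[(a)] If $S$ is nonempty, then $\sigma^\circ(S;H,x_0)$ is positive
when $z_0\in S$ and $c(S)\le C$, and negative otherwise.
\item[(b)] We have $\sigma^\circ(\{H\};x_0,x_1)<0$. If $z_0\in S$, then
$\sigma^\circ(S\cup\{H\};x_0,x_1)$ is positive when $c(S)\ge C$, and
negative otherwise.
\end{enumerate}
\end{lemma}
\begin{pf}
In (a), the sum is a positive multiple of
$\sum_{z_i\in S}\alpha_i\eta(z_i)$. Without $z_0$, every term is
negative. With $z_0$, it equals $|\eta(z)|\,(C+\frac12-c(S)+\rho)$,
where $|\rho|\le5\theta U<\frac1{10}$.

In (b), the first claim is $\Lambda(H)<0$. For the second, subtract
(\ref{eq:tune}) from the rescaled sum. What remains is
\[
 \sum_{z_i\in S,\ i\ge1}\alpha_i\Lambda(z_i)-(C-\tfrac12)\Lambda(z)
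 =\xi(z)\,(c(S)-C+\tfrac12+\rho'),
\]
where $|\rho'|\le6\theta U<\frac1{10}$. Both parts follow because $c(S)$
and $C$ are integers.
\end{pf}

\subsection{The bristles}

Each remaining vertex is \emph{stacked}: it is the apex of a tent on the
current triangle containing it, and it forms a new level by itself.

Let $\Gamma_j$ be a thin open cone with apex $x_j$, lying just
counterclockwise of $\ell_j$ for $j=1,2$, and just counterclockwise of
the ray $x_0H$ for $j=0$. Near $x_j$ it lies in one triangle $x_jYY'$,
namely $\Delta_1$, $\Delta_2$, or $x_0HA_1$. By (R1), (R2), and
$\Lambda(H)<0$, a thin enough cone satisfies:
\begin{enumerate}
\item[(B1)] Every direction in $\Gamma_j$ makes acute angles with
$x_jA_j$ and $x_jx_{j+1}$, and an obtuse angle with $x_jx_{j-1}$.
\end{enumerate}
The bristle of $x_j$ will lie in $\Gamma_j$. The items lie between the
rays $x_0A_0$ and $x_0H$, so we will also have:
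\begin{enumerate}
\item[(B2)] All vertices inside $\Delta_j$ lie in one acute angle at
$x_j$ that has $x_jA_j$ as a side.
\end{enumerate}
We place the bristle of $x_0$ close enough to $x_0$ that:
\begin{enumerate}
\item[(B3)] Lemma~\ref{lem:selector}(a) remains true when $x_0$ is
replaced by any vertex of its bristle.
\end{enumerate}

Write $x=x_j$. Stack $p_0$ in $xYY'$, then $p_1$ in $xp_0Y$ and $p_2$ in
$xp_0Y'$, all in $\Gamma_j$ and near $x$. Let $E$ be the set of vertices
now inside $\Delta_j$. Any two of them subtend an acute angle at $x$. In
each of the triangles $xp_0p_1$ and $xp_0p_2$ we build a \emph{barb} of
seven vertices. Calling the triangle $xPQ$, the steps are these.

\begin{enumerate}
\item Stack $u$ in $xPQ$, closer to $x$ than $P$ and $Q$ are, and so
close that any two points of $E$ subtend an acute angle at $u$.

\item Stack $b_1$ in $xuQ$ near $Q$, and $b_1'$ in $xuP$ near $P$, so
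that any two points of $E\cup\{b_1,b_1'\}$ subtend an acute angle
at~$u$.

\item Stack $b_2$ in $xb_1Q$, and then $b_3$ in $xb_1b_2$, so that
\begin{equation}
\label{eq:barb}
 \angle b_2b_1Q,\quad \angle b_3b_1Q,\quad \angle b_1b_2Q,\quad
 \angle b_3b_2Q\quad\mbox{are all acute.}
\end{equation}
Stack $b_2'$ and $b_3'$ in the same way, with $b_1'$ and $P$ in place of
$b_1$ and $Q$.
\end{enumerate}

To see that Step~3 is possible, note that $\angle PuQ$ is acute. Hence
$\angle xuQ$ is obtuse, and so is the larger angle $\angle xb_1Q$. The
perpendicular from $b_1$ therefore has its foot inside the segment $xQ$.
A point $b$ of this segment, slightly past the foot toward $x$, has both
$\angle bb_1Q$ and $\angle b_1bQ$ acute. Take $b_2$ near $b$, and $b_3$
near the midpoint of $b_1b_2$.

The \emph{bristle} of $x$ consists of $p_0,p_1,p_2$ and the two barbs.
It has $17$ vertices, all adjacent to $x$. We combine all the levels
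into one cap $f$ by Lemma~\ref{lem:levels}. It has $N+56$ interior
vertices.

\section{Construction Proof}

We first show what the bristles accomplish.

\begin{lemma}
\label{lem:bristle}
In a monotone forest of $f$, no ring vertex is a leaf.
\end{lemma}
\begin{pf}
Suppose $x=x_j$ is a leaf. One of its two barbs does not contain $x^*$.
We work in that barb, with the notation above. No forest edge joins it
to $x$.

We claim that $ub_1$ is a forest edge. If not, every forest edge leaving
$X=\{b_1,b_2,b_3\}$ goes to $Q$. Then all of $X$ descends from $Q$, and
all descendants of vertices of $X$ lie in $X$. The vertex $b_3$ is not
adjacent to $Q$. So on the path from $b_3$ to $Q$, the vertex $y$ just
before $Q$ is $b_1$ or $b_2$, and it is not a leaf. By (\ref{eq:barb}),
every term of $\sigma(D(y);y,Q)$ is negative. This contradicts
monotonicity and proves the claim.

Similarly $ub_1'$ is a forest edge, so at least one of $b_1$ and $b_1'$
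is a child of~$u$.

Next we show that $x\notin D(u)$. Since $x$ is a leaf and corners have
no parents, the descendants of a vertex inside $\Delta_j$ lie inside
$\Delta_j$, except possibly for $x$. Suppose $x=v_0,v_1,\dots,u$ is a
path of successive parents. It stays inside $\Delta_j$ after $v_0$, and
$x$ is the only leading descendant of each $v_i$ with $i\ge1$. Hence
$\ip{v_i-x}{v_{i+1}-v_i}\ge0$, and the distance from $x$ increases along
the path. But the path must enter the barb through $P$ or $Q$, and both
are farther from $x$ than $u$ is.

If $D(u)$ contains a vertex outside the barb, then it contains $P$ or
$Q$, and its leading vertices lie in $E$. Otherwise its leading vertex
is $b_1$ or $b_1'$. The parent $u^*$ is one of $P,Q,b_1,b_1'$. By
Step~2, every term of $\sigma^\circ(D(u);u,u^*)$ is negative, again
contradicting monotonicity.
\end{pf}

\begin{theorem}
\label{thm:cap}
If the {\sc Subset Sum} instance has no solution, then $f$ has no
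monotone forest. If it has a solution, then $f$ has a clean forest.
\end{theorem}
\begin{pf}
Suppose there is no solution, and consider a monotone forest. For each
$j$ there are two cases.

\begin{enumerate}
\item \emph{The vertex $x_j$ has a child on the ring.} Then its parent
is not on the ring. Otherwise that child would be its only leading
descendant, and the acute ring angle would give
$\sigma^\circ(D(x_j);x_j,x_j^*)<0$.

\item \emph{The vertex $x_j$ has no child on the ring.} We show that its
parent is $x_{j-1}$. The set $D=D(x_j)$ lies inside $\Delta_j$, and it
is nonempty by Lemma~\ref{lem:bristle}. By (B2),
$\sigma^\circ(D;x_j,A_j)<0$. We claim that also
$\sigma^\circ(D;x_j,x_{j+1})<0$.
\begin{enumerate}
\item If the leading vertex of $D$ is in the bristle, this follows from
(B1).
\item Otherwise $j=0$. Items reach $x_0$ only through $H$, so the
leading vertices are $H$ and the set $S$ of items in $D(H)$. If $S$ is
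empty, Lemma~\ref{lem:selector}(b) gives the claim. If not, then $S$ is
the leading part of $D(H)$, and $H^*$ is $x_0$ or a vertex of its
bristle. By Lemma~\ref{lem:selector}(a) and (B3), we have $z_0\in S$ and
$c(S)\le C$. There is no solution, so $c(S)<C$, and
Lemma~\ref{lem:selector}(b) gives the claim.
\end{enumerate}
By (R2), for each neighbor $y\ne x_{j-1}$ of $x_j$, the vector $y-x_j$
is a nonnegative combination of $A_j-x_j$ and $x_{j+1}-x_j$. Thus
$\sigma^\circ(D;x_j,y)<0$, and $y$ cannot be the parent.
\end{enumerate}

In neither case is $x_{j+1}$ the parent of $x_j$. So the only possible
ring child of $x_j$ is $x_{j+1}$, and
\[
 x_j^*=x_{j-1}\quad\Longleftrightarrow\quad x_{j+1}^*\ne x_j .
\]
This cannot hold for all three values of $j$.

Now suppose there is a solution. Let $S_0$ be a set of items with
$z_0\in S_0$ and $c(S_0)=C$. Give the items of $S_0$ the parent $H$, and
the other items the parent $A_1$. Give each bristle vertex its ring
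vertex as parent. Finally, set
\[
 H^*=x_0,\qquad x_0^*=x_2^*=x_1,\qquad x_1^*=A_1 .
\]
The nonleaves are $H,x_0,x_1,x_2$. Consider a fan with nonempty load at
one of them.

At $H$, $x_0$, and $x_2$, all descendants lie in one acute angle, so
(C1) holds. The same applies at $x_1$ to a load of bristle vertices of
$x_1$. Any other load at $x_1$ contains a ring vertex $y$, and (C1)
holds for this $y$ because the ring is acute.

We verify (C2) vertex by vertex, using Lemma~\ref{lem:levels} to pass
from $\sigma^\circ$ to $\sigma$.
\begin{itemize}
\item At $H$, if the load contains $z_0$, apply
Lemma~\ref{lem:selector}(a). Otherwise the fan lies between $Hx_0$ and
$Hz_0$, in the halfplane $\xi\ge0$.
\item At $x_0$, if the load contains $H$, then it contains $S_0$, and
Lemma~\ref{lem:selector}(b) applies. Otherwise the fan lies in the acute
angle between $x_0H$ and $x_0x_1$.
\item At $x_2$, every term of $\sigma$ is positive by (B1).
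\item At $x_1$, if the load contains a ring vertex, then every term of
$\sigma^\circ$ is positive by (R1). Otherwise the fan lies between
$x_1A_1$ and $x_1x_2$, an angle less than $\pi$ by (R2).
\end{itemize}
So the forest is clean.
\end{pf}

\section{From Caps to Polyhedra}
\label{sec:polyhedra}

An \emph{edge-unfolding into $k$ pieces} is a spanning forest of the
dual graph with $k$ trees, each of which lays out its faces with
disjoint interiors. A net is the case $k=1$. The nets we produce are
simple polygons, so the results also hold if boundary contacts are
forbidden.

Choose $m\ge8$ rational points of $O(\log m)$ bits on the unit circle of
the horizontal coordinate plane, with the origin interior to their
convex hull. We regard $m$ as part of the input length. Let $\B$ be the
bipyramid over these points with apexes $(0,0,\pm10)$. It has $m+2$
vertices, and its $2m$ faces are acute isosceles triangles. The face
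angles at either apex sum to less than one radian.

Fix an equatorial edge $ee'$. Cut all other equatorial edges, the edge
from $e$ to the top apex, and the edge from $e'$ to the bottom apex.
Each half of $\B$ unfolds to a strictly convex polygon, and the two lie
on opposite sides of their common edge $ee'$. Their union is a simple
polygon, the \emph{base net}.

On each of the $2m-6$ faces containing neither $e$ nor $e'$, construct
the cap $f$ of Section~\ref{sec:construction}. Move each point $w$ of
that face to $w+\e f(w)\nu$, where $\nu$ is a rational outward normal.
Call the resulting surface $\P_\e$. In the estimates below we absorb
$|\nu|$ into $f$, which scales the weights of that cap by a common
factor.

\begin{lemma}
\label{lem:flat}
For a small enough moderate $\e>0$, the surface $\P_\e$ is a simplicial
convex polyhedron with the following properties.
\begin{enumerate}
\item[(a)] If one raised cap is cut along a nonmonotone forest and laid
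out, then two of its triangles have overlapping interiors.
\item[(b)] If $\P_\e$ is cut along the cuts of the base net and a clean
forest in each cap, then it unfolds to a simple polygon.
\end{enumerate}
\end{lemma}
\begin{pf}
All constants implied by $O(\cdot)$ and $\Omega(\cdot)$ in this proof
are moderate and independent of the forests.

Each vertex lies strictly beneath the plane of each triangle not
containing it. Within one cap this follows from concavity. In all other
cases it holds at $\e=0$ with a moderate margin. So $\P_\e$ is convex
and simplicial.

Regard the unraised triangles as lying in the plane, in their face of
$\B$ for (a), and in the base net for (b). Let $\phi_F$ be the affine
map from such a triangle $F$ to its raised copy in the layout. Raising
changes lengths and angles by $O(\e^2)$. After a rigid motion of the
layout, every $\phi_F$ therefore differs from the identity by $O(\e^2)$,
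as does its linear part.

The curvature at an interior vertex $w$ of a cap is the area of its
Gauss image. This is the integral of $(1+|p|^2)^{-3/2}$ over the
gradient polygon of $\e f$ at $w$, which equals $\e^2a_w+O(\e^4)$.

Consider a fan at $v$ that runs counterclockwise from $F$ to $G$ and has
load $S$. We also allow $v$ to be a boundary vertex, with the fan lying
in the planar region. Let $J$ be counterclockwise rotation by a right
angle. We claim that
\begin{equation}
\label{eq:gap}
 \phi_G(v)-\phi_F(v)=\e^2J\mu+O(\e^4),\qquad\mbox{where }
 \mu=\sum_{w\in S}a_w(w-v).
\end{equation}
Walk from $\phi_F(v)$ to $\phi_G(v)$ along the boundary of the layout,
around the subtrees that make up $S$. For each $y\in S$, the walk goes
out along one copy of $y^*y$ and returns along the other. The second
copy is turned clockwise relative to the first by the total curvature
$K_y$ of $y$ and its descendants. The two steps thus add up to
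$K_yJ(y-y^*)+O(\e^4)$. Sum over $y$ and collect the terms belonging to
each $w$. They telescope along the path from $w$ to $v$, which
gives~(\ref{eq:gap}).

Let $F$ and $G$ be the triangles on a forest edge $yy^*$, named so that
the normal $J(y-y^*)$ points from $F$ to $G$. The \emph{gap}
$\ip{\phi_G-\phi_F}{J(y-y^*)}$ is an affine function along the edge.
Write $\sigma_y=\sigma(D(y);y,y^*)$, and let $a$ be the total weight of
$y$ and its descendants. By (\ref{eq:gap}), up to $O(\e^4)$ the gap is
\begin{equation}
\label{eq:ends}
 \e^2\sigma_y\ \mbox{ at }y,\qquad\quad
 \e^2\bigl(\sigma_y+a\,|y-y^*|^2\bigr)\ \mbox{ at }y^*.
\end{equation}

For (a), choose $y$ with $\sigma_y<0$. Since $\sigma_y$ is moderate,
some point $q$ of the edge, at distance $\Omega(1)$ from both ends, has
gap $-\Omega(\e^2)$. Its two images are $O(\e^2)$ apart. Hence
$\phi_G(q)$ lies in the interior of $\phi_F(F)$, and the triangles
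overlap.

For (b), we show that the images of two triangles $F$ and $G$ meet only
where the cut surface joins them.

\begin{enumerate}
\item \emph{They are disjoint in the base net.} Their distance is
$\Omega(1)$, so their images are disjoint.

\item \emph{They share an uncut edge.} Their images lie on opposite
sides of it.

\item \emph{They share a forest edge $yy^*$.} If $y$ is not a leaf, then
$\sigma_y>0$. By (\ref{eq:ends}), all three vertices of $\phi_G(G)$ lie
strictly beyond the line of $\phi_F(yy^*)$. If $y$ is a leaf, the same
holds except at the common image of $y$.

\item \emph{They share only a vertex $v$.} Name them so that a fan runs
counterclockwise from $F$ to $G$. Let $T_F$ and $T_G$ be their closed
tangent cones at $v$, translated to the origin. The angle between these
cones is $\Omega(1)$. If the load is empty, the images therefore meet
only at the common image of $v$.

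Suppose the load $S$ is nonempty. By (\ref{eq:gap}) and the angular
separation, any common point of the images is within $O(\e^2)$ of
$\phi_F(v)$. Magnifying by $\e^{-2}$, we would find $T_F$ and $T_G+J\mu$
within $O(\e^2)$ of each other. So it suffices to show that their
distance is $\Omega(1)$.

First we find an edge crossed by the fan whose direction $d$ from $v$
has $\ip{\mu}{d}>0$. At an interior vertex this is (C1). At an apex of
$\B$ any crossed edge will do, since the whole angle is less than one
radian. Otherwise $v$ is a copy of an equatorial vertex other than $e$
and $e'$, and it lies in two acute faces of the base net. Take their
common edge if the fan crosses it, and any crossed edge if not.

Next we choose a direction $d'$ with $\ip{\mu}{d'}<0$, not interior to
the fan. If the angle of the fan is at most $\pi$, take $d'=-d$. This
covers the vertices of $\B$ just considered. Otherwise take $d'=v^*-v$,
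by (C2). In every case both inner products are moderate.

Picture $\mu$ as pointing right, so that $J\mu$ points up. The rays in
directions $d$ and $d'$ form the graph of a function with slopes $O(1)$.
The cone $T_F$ lies on or below this graph, and $T_G$ lies on or above
it. Adding $J\mu$ lifts $T_G$ by $|\mu|=\Omega(1)$, which gives the
required distance.
\end{enumerate}
The cuts form a spanning tree, so the cut surface is a disk. We have
shown that its layout is injective.
\end{pf}

Theorem~\ref{thm:cap} and Lemma~\ref{lem:flat} together give the main
result.

\begin{theorem}
\label{thm:main}
It is NP-hard to decide whether a simplicial convex polyhedron in $\R^3$
with integer vertices has a net. Moreover, for each fixed
$\gamma\in(0,1)$, it is NP-hard to distinguish between the following
cases, where $n$ is the number of faces:
\begin{enumerate}
\item[(i)] the polyhedron has a net that is a simple polygon;
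\item[(ii)] every edge-unfolding has more than $n^{1-\gamma}$ pieces.
\end{enumerate}
\end{theorem}
\begin{pf}
Build $\P_\e$ from the {\sc Subset Sum} instance, with rational $\e$,
and clear denominators. If the instance is solvable, then (i) holds by
Theorem~\ref{thm:cap} and Lemma~\ref{lem:flat}(b).

Suppose it is not solvable, and take an edge-unfolding into $k$ pieces.
Adding $k-1$ dual edges to its dual forest makes a dual spanning tree.
By planar duality, the cut edges therefore consist of a spanning tree
$T$ of the vertices and $k-1$ extra edges. Root $T$ at a vertex of $\B$.
Call a cap \emph{spoiled} if one of its corners has its parent in the
interior of that cap, or if one of its interior edges is extra. Each of
the $m+1$ nonroot vertices of $\B$ spoils at most one cap, and so does
each extra edge.

In an unspoiled cap, the interior cuts form a forest in the sense of
Section~\ref{sec:overview}. They contain no cycle and join no two
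corners, so all triangles of the cap remain hinged together in one
piece. By Theorem~\ref{thm:cap} the forest is not monotone, and by
Lemma~\ref{lem:flat}(a) that piece overlaps itself. Thus all $2m-6$ caps
are spoiled. This gives $2m-6\le(m+1)+(k-1)$, that is,
\[
 k\ge m-6 .
\]

Taking $m=8$ proves the first claim. Each cap has $2N+113$ triangles, so
$n\le2m(2N+113)$. For fixed $\gamma$, some $m$ polynomial in $N$
therefore makes $m-6>n^{1-\gamma}$, which gives (ii).
\end{pf}

The faces of a vertex-unfolding fall into groups joined along edges, and
these groups form an edge-unfolding. Conversely, a net is a
vertex-unfolding with one group. So the theorem also limits how far the
linear-time algorithm of~\cite{DEE01} can be improved:

\begin{cor}
Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm
vertex-unfolds every simplicial convex polyhedron with a number of
edge-joined groups within a factor $n^{1-\gamma}$ of the minimum.
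\end{cor}

\section{Discussion}

Theorem~\ref{thm:main} also rules out short certificates for the absence
of a net in general, unless $\mathrm{NP}=\mathrm{coNP}$. Three questions
remain unsettled here.

\begin{enumerate}
\item Is the problem strongly NP-hard? Our coordinates have polynomially
many bits, and a reduction from {\sc Subset Sum} says nothing about
coordinates of polynomial magnitude.

\item Is the problem in NP? A cut tree is a natural certificate, but the
layout involves many square roots, and we do not know how to test it for
overlap in polynomial time.

\item Does every convex polyhedron, or every convex $4$-polytope, have a
vertex-unfolding? These questions go back to~\cite{DEE01}. Our caps give
no obstruction, since they consist of triangles.
\end{enumerate}

\end{document}
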